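# The stochastic telegraph equation describes the six-vertex model up to the KPZ scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Gorin proved that the stochastic six-vertex model with corner weights of order $1/L$ has fluctuations governed by a stochastic telegraph equation on boxes of side $O(L)$. We prove this on boxes of any side $N$ with $L\le N=o(L^3)$, uniformly over all boundary conditions, with error $O((N/L^3)^{1/4})$. The range is sharp: at $N\asymp L^3$ we prove convergence, as a process, to the KPZ equation. This limit holds in a family of regimes interpolating between those of Borodin–Gorin and Corwin–Ghosal–Shen–Tsai. The main tool is a new four-point identity, which expresses the variance of the noise linearly through $q^{2H}$.

## 1. Introduction

### 1.1 The model

Fix $b_1\ne b_2$ in $(0,1)$. The height function $H:\mathbb Z_{\ge0}^2\to\mathbb Z$ has $H(0,0)=0$, horizontal increments in $\{0,-1\}$ and vertical increments in $\{0,1\}$. Its values on the axes are deterministic and otherwise arbitrary.

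At a vertex $Q=(x,y)\in\mathbb Z_{\ge1}^2$, write $F_{ij}=F(x-1+i,y-1+j)$ for any function $F$. Vertices are sampled in any order extending the coordinatewise order $\le$. Given $h=H_{01}-H_{00}$ and $v=H_{00}-H_{10}$, we set:

- $H_{11}=H_{00}+1$ with probability $b_1$, if $(h,v)=(1,0)$;
- $H_{11}=H_{00}-1$ with probability $b_2$, if $(h,v)=(0,1)$;
- $H_{11}=H_{00}$ otherwise.

Throughout,
$$\delta_i=1-b_i,\quad \delta=\delta_1,\quad \bar b=\tfrac{b_1+b_2}2,\quad d=b_2-b_1,\quad q=\tfrac{b_2}{b_1},\quad \epsilon=|\log q|,\quad \kappa=\tfrac{b_1\delta_2}{b_2\delta_1},$$
and $Z=q^H$, $m=\mathbb EZ$, $u=Z/m$.

### 1.2 Previous results

Let $b_i=e^{-\beta_i/L}$. Borodin and Gorin [BG, Theorem 6.1] proved finite-dimensional convergence of the fluctuations to the stochastic telegraph equation, for boundary data with a piecewise $C^1$ limit. Shen and Tsai [ST] proved it for Lipschitz limits. Lin [L] proved functional convergence for piecewise $C^1$ limits and treated higher spin. All three results concern boxes of side $O(L)$, and none gives a rate.

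At distance $L^3$, Borodin and Olshanski [BO, Theorem 12.3] obtained one-point convergence to the KPZ equation for domain wall data. Corwin, Ghosal, Shen and Tsai [CGST] proved process convergence to the KPZ equation in a different regime, with $b_1$ fixed and $q\to1$. Section 1.1 of [BG] asks for an interpolation between the results of [BG] and [CGST].

### 1.3 New results

For $L\ge1$ put $\beta_i=L\delta_i/\bar b$. These differ from the parameters of [BG] by $O(1/L)$, a correction that matters on large boxes. On the axes, let $\mathbf h$ be the linear interpolation of $L^{-1}H(L\,\cdot)$. Extend it to the quadrant by requiring that $\Phi=e^{(\beta_1-\beta_2)\mathbf h}$ solve
$$\Phi_{xy}+\beta_1\Phi_y+\beta_2\Phi_x=0 .$$
By [BG, Theorem 5.1], $\mathbf h$ is well defined and is a limit of rescaled height functions, so $-\mathbf h_x,\mathbf h_y\in[0,1]$. Let $\psi=\phi/\Phi$, where $\phi$ vanishes on the axes and solves the stochastic telegraph equation with white noise $\eta$:
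$$\phi_{xy}+\beta_1\phi_y+\beta_2\phi_x=\Phi\sqrt\Theta\;\eta,\qquad \Theta=\beta_1\mathbf h_y(1+\mathbf h_x)-\beta_2\mathbf h_x(1-\mathbf h_y).$$

**Theorem 1.** Suppose $\beta_1,\beta_2,|\beta_1-\beta_2|\in[1/K,K]$ and $1\le T\le L^2$. Let $\psi_L(X)$ be either
$$\frac{H(LX)-L\mathbf h(X)}{\sqrt L}\qquad\text{or}\qquad \frac{\sqrt L\,(u(LX)-1)}{\beta_1-\beta_2}.$$
Take any boundary data, any $X_1,\dots,X_k\in[0,T]^2\cap L^{-1}\mathbb Z^2$, any $\theta_i\in[-1,1]$, and any $f\in C^3(\mathbb R)$ with $\|f^{(j)}\|_\infty\le1$ for $0\le j\le3$. Then
$$\Big|\mathbb Ef\Big(T^{-1/4}\sum_i\theta_i\psi_L(X_i)\Big)-\mathbb Ef\Big(T^{-1/4}\sum_i\theta_i\psi(X_i)\Big)\Big|\le C(K,k)\,\frac{T^{1/4}}{L^{1/2}} .$$

For fixed $T$ the error is $O(L^{-1/2})$, and the theorem implies those of [BG] and [ST]. Indeed,
$$(\beta_1-\beta_2)^2\Phi^2\Theta=\big(\tfrac{\beta_1+\beta_2}2\partial_{xy}+\beta_1^2\partial_y+\beta_2^2\partial_x\big)\Phi^2,$$
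so integration by parts shows that the covariance of $\psi$ is continuous in $\beta_1,\beta_2$ and in the boundary data, for the uniform norm.

Our second theorem allows any parameters satisfying
$$b_1,b_2\ge1/K,\qquad 1/K\le\delta_1/\delta_2\le K.\tag{S}$$
This includes $\delta\asymp\epsilon$ as in [BG], $\delta\asymp1$ as in [CGST], and everything in between. For $z>0$ put
$$\lambda=b_1+\delta_1z,\quad \mu=b_2+\frac{\delta_2}z,\quad p_1=\frac{\delta_1z}\lambda,\quad p_2=\frac{\delta_2}{z\mu},\quad E_z(x,y)=\lambda^x\mu^y .$$
Fix a density $\rho\in(0,1)$, and take $z=1+\rho(\kappa-1)$ and $E=E_z$. Given a scale $T$, define coordinates $\Pi=(t,r)$ and a noise strength $\sigma$ by
$$t=\frac{p_1(1-p_1)x+p_2(1-p_2)y}{T},\qquad r=\frac{p_1x-p_2y}{\sqrt T},\qquad \sigma^2=\frac{\epsilon^2\rho(1-\rho)\sqrt T}{p_1}.$$
The boundary data enter through the weights
$$a(0,0)=Z(0,0),\quad a(x,0)=Z(x,0)-b_1Z(x-1,0),\quad a(0,y)=Z(0,y)-b_2Z(0,y-1),\tag{1}$$
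which are positive. Let $\mathsf p_t(r)=(2\pi t)^{-1/2}e^{-r^2/2t}$.

**Theorem 2.** Consider a sequence of models satisfying (S), with scales $T$ and normalising constants $\mathfrak c>0$, all indexed by $n$. Assume
$$\epsilon\to0,\qquad \epsilon\sqrt T/\delta\to\infty,\qquad \sigma\to\sigma_*\in[0,\infty).$$
Let $\nu_n$ put mass $a(S)/(\mathfrak c\sqrt T\,E(S))$ at $r(S)$ for each point $S$ of the axes. Assume that $\nu_n\to\nu\neq0$ vaguely and that $\sup_n\int e^{-K|r|}d\nu_n<\infty$. Put $\mathsf m(t,\cdot)=\mathsf p_t*\nu$.

Interpolate $\tilde Z=Z/(\mathfrak cE)$ and $Y=(Z-m)/(\sigma\mathfrak cE)$ bilinearly and view them as functions of $(t,r)$. Then $(\tilde Z,Y)$ converges in law, locally uniformly on $(0,\infty)\times\mathbb R$, to $(\mathcal Z,\mathcal Y)$, where
$$\mathcal Z=\mathsf m+\sigma_*\mathcal Y,\qquad \mathcal Y(t,r)=\int_0^t\!\!\int\mathsf p_{t-s}(r-r')\,\mathcal Z(s,r')\,\mathcal W(ds,dr')\tag{2}$$
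and $\mathcal W$ is white noise. Equation (2) has a unique adapted solution with $\|\mathcal Y\|_2/\mathsf m$ bounded on bounded time intervals.

For $\sigma_*>0$, $\mathcal Z$ solves the multiplicative stochastic heat equation started from $\nu$, so $\log\mathcal Z$ is the Hopf–Cole solution of the KPZ equation. For $\sigma_*=0$, $\mathcal Y$ is Gaussian.

**Corollary 3.** Let $b_1>b_2$, $H(x,0)=0$ and $H(0,y)=y$, with parameters as in Theorem 2. Then the theorem applies with $\mathfrak c=z/(\rho(1-\rho)(\kappa-1)\sqrt T)$, and $\nu$ is the unit mass at $0$.

1. If $\sigma_*=0$ and $\Pi P_n\to(t,r)$ with $t>0$, then $\sigma^{-1}\log u(P_n)$ converges to a centred Gaussian of variance $\sqrt{\pi t}/2$.
2. If $\sigma_*>0$, then $H\log q-\log(\mathfrak cE)$ converges in law, locally uniformly, to the narrow wedge solution $\log\mathcal Z$. The variable $\log\mathcal Z(t,0)$ is not Gaussian for any $t>0$.

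In the regime of Theorem 1 we have $\sigma\asymp T^{1/4}L^{-1/2}$. Part 1 therefore shows that the normalisation $T^{-1/4}$ is the correct one. Part 2 shows that Gaussian approximation fails when $T\asymp L^2$, so **the range $T=o(L^2)$ is optimal**.

For fixed $b_1$, part 2 is the step-data theorem of [CGST]; the process convergence is new when $b_1\to1$. We do not treat the dynamic deformation also considered in [BG].

The first four-point relation and the Riemann-function representation come from [BG]. The martingale approach to the KPZ equation is that of Bertini and Giacomin [BeG]. The new ingredients are Lemma 4, which replaces the two-particle Bethe ansatz analysis of [CGST], and Lemma 5, a diffusive bound valid for all boundary data.

**Conventions.** In Sections 2 and 3 we assume (S), so $|d|\asymp\epsilon\le C\delta$ and $\kappa\asymp1$. Constants there depend only on $K$ and on moment exponents. We write $|(x,y)|=|x|+|y|$. The letter $S$ denotes a point of the axes.

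## 2. Two four-point identities

At a vertex $Q$ put
$$\nabla_xF=F_{10}-F_{00},\quad \nabla_yF=F_{01}-F_{00},\quad \nabla_{xy}F=F_{11}-F_{10}-F_{01}+F_{00},$$
$$\mathcal L=\nabla_{xy}+\delta_1\nabla_y+\delta_2\nabla_x,\qquad \mathcal D=\alpha\nabla_{xy}+\delta_1^2\nabla_y+\delta_2^2\nabla_x,\qquad \alpha=1-\frac{b_1b_2}{\bar b}\asymp\delta .$$
Define the *slopes* $(h,v)$ of a positive function $F$ at $Q$ by
$$F_{01}=(1+hd/b_1)F_{00},\qquad F_{10}=(1-vd/b_2)F_{00}.$$
Then $\mathcal LF(Q)=0$ means $F_{11}=(1+d(h-v))F_{00}$.

The slopes of $Z$ are the variables $h,v\in\{0,1\}$ of Section 1.1. By averaging, the slopes of $m$ lie in $[0,1]$. Hence, for $F=Z$ and $F=m$, neighbouring values are comparable, and
$$F(x,y)-b_1F(x-1,y)\asymp\delta F(x,y),\qquad F(x,y)-b_2F(x,y-1)\asymp\delta F(x,y).\tag{3}$$
For example, the first difference equals $\delta_1F(x-1,y)$ times a number between $1$ and $\kappa$.

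Let $\mathbb E_Q$ denote expectation given the vertices sampled before $Q$, and let $\xi=\mathcal LZ$. The sampling rule gives the four-point relation of [BG, Theorem 3.1]:
$$\mathbb E_Q\xi(Q)=0,\qquad V(Q):=\mathbb E_Q\xi(Q)^2=d^2\Big[\frac{\delta_1}{b_1}h(1-v)+\frac{\delta_2}{b_2}v(1-h)\Big]Z_{00}^2 .$$
Put $\zeta(Q)=\alpha\,(Z(Q)^2-\mathbb E_QZ(Q)^2)$. Given the past, $Z(Q)$ takes at most two values. They differ by $O(\epsilon Z_{00})$, and one has probability $O(\delta)$. So for $p\ge2$,
$$\mathbb E_Q|\xi|^p\le C\epsilon^p\delta Z_{00}^p,\qquad \mathbb E_Q\zeta=0,\qquad \mathbb E_Q\zeta^2\le C\epsilon^2\delta^3Z_{00}^4.\tag{4}$$

The product $hv$ in $V$ is the main difficulty in [BG], [ST] and [CGST]. The next identity removes it.

**Lemma 4.** Let $\chi(h,v)=\dfrac{d^2}{\bar b}\big[\delta_1h(1-v)+\delta_2v(1-h)-\delta_1\delta_2(h-v)^2\big]$.

(a) If $\mathcal LF(Q)=0$ and $F$ has slopes $(h,v)$ at $Q$, then $\mathcal D(F^2)(Q)=\chi(h,v)F_{00}^2$.

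(b) $V=\mathcal D(Z^2)-\zeta$.

*Proof.* Let $\alpha'=(\delta_1+\delta_2)/(2\bar b)$. Direct calculation gives
$$\alpha-\alpha'b_i^2=\delta_i^2,\quad \alpha-\alpha'b_1=\frac{d\delta_1}{2\bar b},\quad \alpha-\alpha'b_2=-\frac{d\delta_2}{2\bar b},\quad \alpha-\alpha'=-\frac{\delta_1\delta_2}{\bar b}.$$
By the first identity, $\mathcal DG=\alpha(G_{11}-G_{00})-\alpha'(b_1^2\nabla_yG+b_2^2\nabla_xG)$. Thus
$$\frac{\mathcal D(F^2)}{F_{00}^2}=\alpha\big[2d(h-v)+d^2(h-v)^2\big]-\alpha'\big[2d(b_1h-b_2v)+d^2(h^2+v^2)\big].$$
The other three identities turn this into $\chi(h,v)$, proving (a).

Now apply (a) to the four values $Z_{00},Z_{10},Z_{01},\mathbb E_QZ_{11}$. This gives $\mathbb E_Q\mathcal D(Z^2)=\chi Z_{00}^2+\alpha V$. For $h,v\in\{0,1\}$ we have $(h-v)^2=h(1-v)+v(1-h)$, so $\chi Z_{00}^2=(b_1b_2/\bar b)V=(1-\alpha)V$. Hence $\mathbb E_Q\mathcal D(Z^2)=V$, which is (b). ∎

## 3. Bounds for arbitrary boundary data

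For $A=(x,y)\ge0$, let $W_A=\mathrm{Bin}(x,\delta_1)-\mathrm{Bin}(y,\delta_2)$ with independent binomials. Put $R_j(A)=\mathbb P(W_A=j)$ and $R=R_0$. All kernels are zero outside the quadrant. Summing over the common value of the two binomials gives
$$\sum_{x,y\ge0}R(x,y)s_1^xs_2^y=\big[(1-b_1s_1)(1-b_2s_2)-\delta_1\delta_2s_1s_2\big]^{-1}.$$
So $R$ is the fundamental solution of $\mathcal L$, and, as in [BG, Theorem 4.7],
$$m(P)=\sum_SR(P-S)a(S),\qquad Z(P)-m(P)=\sum_{Q\ge(1,1)}R(P-Q)\xi(Q).\tag{5}$$
The same representation holds in any translated quadrant, with the weights (1) formed on its axes.

We have $R_j(A)=z^{-j}E_z(A)\,\mathbb P_z(W_A=j)$, where under $\mathbb P_z$ the success probabilities are $p_1,p_2$. Let $J=[1/K_0,K_0]$, with $K_0=K_0(K)$ chosen below, and put $\langle A\rangle=1+\delta|A|$. For $z\in[1/(2K_0),2K_0]$ we have $p_i(1-p_i)\asymp\delta$. Therefore
$$|\mathbb E_ze^{i\varphi W_A}|\le e^{-c\delta|A|\varphi^2}\quad(|\varphi|\le\pi),\qquad \mathbb P_z(W_A=j)\le C\langle A\rangle^{-1/2},\tag{6}$$
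the second bound following from the first by Fourier inversion. Define
$$\hat R(A)=\langle A\rangle^{-1/2}\min_{z\in J}E_z(A),\qquad w_P(Q)=\hat R(P-Q)\,\frac{m(Q)}{m(P)}\quad(0\le Q\le P).$$
Then $R_j\le C\hat R$ for $|j|\le1$, and neighbouring values of $\hat R$ in the quadrant are comparable. Let $D_P(Q)$ be the distance from $Q$ to the boundary of the rectangle $[0,P]$. A *line* means a row or a column.

**Lemma 5.** For all boundary data and all $P$:

(a) $w_P\le C$, and the sum of $w_P$ over any line is at most $C/\delta$.

(b) $w_P(Q)\le C(1+\delta D_P(Q))^{-1/2}$.

(c) $\sum w_P^4\le C\delta^{-2}$. If $\mathcal S$ is covered by $n$ lines, then $\sum_{\mathcal S}w_P^2\le C\delta^{-3/2}n^{1/2}$.

*Proof.* (a) Let $w^0_P(Q)=R(P-Q)m(Q)/m(P)$. Represent $m(P)$ by (5) in a translated quadrant; by (3), all terms are nonnegative. Placing the corner at $Q$ gives $w_P^0(Q)\le1$. Placing it at the start of a line and using (3) bounds the sum of $w_P^0$ over that line by $C/\delta$. It therefore suffices to prove, with $A=P-Q=(x,y)$, that
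$$w_P(Q)\le Cw_P^0(Q)+e^{-c\delta|A|}.\tag{7}$$

The slope bounds give $m(Q)/m(P)\le(1\vee q)^x(1\vee q^{-1})^y$. Note that $\mu/q=b_1+\delta_1\kappa/z$ and $q\lambda=b_2+\delta_2z/\kappa$. At $z_1=2\max(\kappa,1/\kappa)$ we thus have
$$(1\vee q^{-1})\mu\le1-\tfrac12\min(\delta_1,\delta_2),\qquad (1\vee q)\lambda\le e^{C\delta}.$$
Provided $K_0\ge z_1$, this proves (7) for $x\le c_0y$, with a small $c_0=c_0(K)$. Using $1/z_1$ proves it for $y\le c_0x$.

Suppose now that $c_0<x/y<1/c_0$. The ratio
$$\frac{p_1}{p_2}=\frac{\delta_1z(b_2z+\delta_2)}{\delta_2(b_1+\delta_1z)}$$
is at least $z/K^2$ for $z\ge1$ and at most $K^2z$ for $z\le1$. So if $K_0\ge K^2/c_0$, some $z\in J$ has $\mathbb E_zW_A=0$. A sum of independent Bernoulli variables with integer mean has a mode at its mean [D]. Apply this to $W_A+y$, whose variance is at most $C\delta|A|$. Chebyshev's inequality then gives $\mathbb P_z(W_A=0)\ge c\langle A\rangle^{-1/2}$. Hence $\hat R(A)\le CR(A)$, and (7) follows.

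(b) A product of minima is at most the minimum of the product. Therefore
$$\hat R(A)\hat R(B)\le\big(\langle A\rangle^{-1}+\langle B\rangle^{-1}\big)^{1/2}\hat R(A+B).$$
Also, (a) and (3) give
$$\sum_S\hat R(P-S)a(S)\le Cm(P).\tag{8}$$
For $S\le Q$, both $|P-Q|$ and $|Q-S|$ are at least $D_P(Q)$. So
$$\hat R(P-Q)m(Q)\le C\sum_S\hat R(P-Q)\hat R(Q-S)a(S)\le C(1+\delta D_P(Q))^{-1/2}m(P).$$

(c) Each set $\{D_P=j\}$ is covered by four lines. Thus
$$\sum w_P^4\le C\delta^{-1}\sum_{j\ge0}(1+\delta j)^{-3/2}\le C\delta^{-2}.$$
Splitting $\mathcal S$ according to whether $D_P<n$ gives
$$\sum_{\mathcal S}w_P^2\le\frac C\delta\sum_{j<n}(1+\delta j)^{-1/2}+C(\delta n)^{-1/2}\,\frac n\delta\le C\delta^{-3/2}n^{1/2}.\qquad∎$$

The martingale Rosenthal inequality [HH, Theorem 2.12], together with (4) and Minkowski's inequality, gives for deterministic $g$ and $p\ge2$
$$\Big\|\sum g\xi\Big\|_p\le C\epsilon\Big(\delta\sum g^2\|Z\|_p^2\Big)^{1/2}+C\epsilon\Big(\delta\sum|g|^p\|Z\|_p^p\Big)^{1/p}.\tag{9}$$

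**Proposition 6.** Let $N\ge1$ and $\sigma_N=\epsilon(N/\delta)^{1/4}\le K'$. For all boundary data, all $P\in[0,N]^2$ and all $p<\infty$,
$$\|u(P)-1\|_p\le C(K,K',p)\,\sigma_N .$$

*Proof.* We may take $p\ge4$. Let $U=\max_{[0,N]^2}\|u\|_p$, which is finite. By (5), (9) and Lemma 5,
$$\|u(P)-1\|_p\le CU(\sigma_N+\epsilon\delta^{-1/p})\le CU\sigma_N.$$
So it suffices to bound $U$. If $\sigma_N\le c_1$, with $c_1$ small, the last display gives $U\le2$.

In general, let $n=\lfloor c_1^4\delta/\epsilon^4\rfloor$. If $n=0$, then $N$, and hence $U$, is bounded. Otherwise put $U_j=\max_{|P|\le jn}\|u(P)\|_p$. Given $P=(x,y)$, consider the quadrant with corner $((x-n)_+,(y-n)_+)$. Let $\mathcal G$ be generated by the heights outside its interior.

Given $\mathcal G$, the heights in this quadrant form the same model with new boundary data. The case already treated gives $\|Z(P)\|_p\le2\|\mathbb E[Z(P)\mid\mathcal G]\|_p$. By (5) and (3), $\mathbb E[Z(P)\mid\mathcal G]/m(P)$ is at most $C$ times a deterministic convex combination of values $u(S')$, with $S'\le P$ on the new axes. Each such $S'$ either lies on the original axes, where $u=1$, or satisfies $|S'|\le|P|-n$.

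Hence $U_j\le CU_{j-1}$. Since $U_0=1$ and $N/n$ is bounded, $U\le C$. ∎

## 4. Proof of Theorem 1

In this section put $N=LT$ and $\sigma=T^{1/4}L^{-1/2}$. We may assume that $\sigma$ is small, since otherwise the claim is trivial. Then $L$ is large, (S) holds with a new constant, and
$$\epsilon\asymp\delta\asymp1/L,\qquad \sigma_N\asymp\sigma,\qquad \delta^{3/2}N^{1/2}\asymp\sigma^2,\qquad \delta+\delta^3N\le C\sigma^2 .$$
Put $P_i=LX_i$, $w_i=w_{P_i}$ and $g_i(Q)=R(P_i-Q)/m(P_i)$. Then $u(P_i)-1=\sum g_i\xi$ and $g_im\le Cw_i$. By Lemma 5,
$$\delta^3\sum w_iw_j\le C\sigma^2.\tag{10}$$

### Step 1. Concentration of the quadratic variation

We claim that
$$\Big\|\sum g_ig_jV-\sum g_ig_j\mathcal D(m^2)\Big\|_1\le C\sigma^3.\tag{11}$$
Let $G=g_ig_j$ and $F=Z^2-m^2$. By Lemma 4(b), the difference in (11) is $\sum G\,\mathcal DF-\sum G\zeta$. By (4), Lemma 5 and Proposition 6,
$$\Big\|\sum G\zeta\Big\|_2^2\le C\delta^5\sum w_i^2w_j^2\le C\delta^3\le C\sigma^6 .$$

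The function $F$ vanishes on the axes, and $\|F\|_1\le C\sigma m^2$. Summation by parts gives $\sum G\,\mathcal DF=\sum_{Q\ge(1,1)}F\,\mathcal D^*G$. Here, with $G^{kl}=G(Q+(k,l))$,
$$\mathcal D^*G=\alpha(G^{00}-G^{10}-G^{01}+G^{11})+\delta_1^2(G^{10}-G^{11})+\delta_2^2(G^{01}-G^{11}).$$
Inside the quadrant, the forward differences of $R$ are $\delta_1(R_{-1}-R_0)$ and $\delta_2(R_1-R_0)$. Its mixed difference is $\delta_1\delta_2(2R_0-R_1-R_{-1})$.

The function $G$ is supported on $[0,P_i\wedge P_j]$. By the product rule, $m^2|\mathcal D^*G|$ is at most:

- $C\delta\,w_iw_j$ at the top right corner of this rectangle;
- $C\delta^2w_iw_j$ elsewhere on its top and right sides;
- $C\delta^3w_iw_j$ at all other vertices.

Lemma 5(a) and (10) give $\sum m^2|\mathcal D^*G|\le C(\delta+\sigma^2)\le C\sigma^2$. This proves (11).

### Step 2. Comparison with the continuum

We work in lattice units, writing $\Phi$ for $\Phi(\cdot/L)$. Put $\gamma_i=\delta_i/\bar b=\beta_i/L$ and $\gamma=\gamma_1-\gamma_2$. Then $q=(2+\gamma)/(2-\gamma)$, so $\log q=\gamma+O(\delta^3)$. Let
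$$\mathcal R_j(x,y)=\mathbb P\big(\mathrm{Poi}(\gamma_1x)-\mathrm{Poi}(\gamma_2y)=j\big),$$
with independent Poisson variables. The function $\mathcal R_0$ solves the telegraph equation with boundary values $e^{-\gamma_1x}$ and $e^{-\gamma_2y}$. So it is the Riemann function.

Let $|j|\le1$, let $A\in[0,N]^2$ be a lattice point, and let $A'\ge0$ be a real point with $|A-A'|\le C$. We claim that
$$|R_j(A)-\mathcal R_j(A')|\le C\sigma^2\hat R(A).\tag{12}$$
For complex $\omega$ with $|\omega|\in[1/(2K_0),2K_0]$, put $\Lambda_1=\gamma_1(\omega-1)$ and $\Lambda_2=\gamma_2(\omega^{-1}-1)$. Define $z(\omega)$ by $\lambda=(2+\Lambda_1)/(2-\Lambda_1)$. Then $z=\omega+O(\delta)$ and $dz/d\omega=1+O(\delta)$.

We also have $\mu=(2+\Lambda_2)/(2-\Lambda_2)$. Indeed, these two substitutions turn $(\lambda-b_1)(\mu-b_2)=\delta_1\delta_2$ into the true identity $\Lambda_1\Lambda_2+\gamma_1\Lambda_2+\gamma_2\Lambda_1=0$. Hence $\log\lambda=\Lambda_1+O(\delta^3)$ and $\log\mu=\Lambda_2+O(\delta^3)$, which gives
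$$E_{z(\omega)}(A)=e^{A'\cdot\Lambda}\,(1+O(\sigma^2)).$$
Choose $\omega_*>0$ so that $z(\omega_*)$ attains the minimum defining $\hat R(A)$. Compare
$$R_j(A)=\oint E_z(A)\frac{dz}{2\pi i\,z^{j+1}},\qquad \mathcal R_j(A')=\oint e^{A'\cdot\Lambda}\frac{d\omega}{2\pi i\,\omega^{j+1}},$$
using the circle $\omega=\omega_*e^{i\varphi}$ and its image. The integrands agree up to a factor $1+O(\sigma^2)$. Moreover $|e^{A'\cdot\Lambda}|\le CE_{z(\omega_*)}(A)e^{-c\delta|A|\varphi^2}$. Integrating over $\varphi$ proves (12).

By [BG, Theorem 4.4], $\Phi=\mathcal R_0*a^c$. The measure $a^c$ has a unit atom at the origin, density $(\partial_x+\gamma_1)\Phi$ on the $x$-axis, and density $(\partial_y+\gamma_2)\Phi$ on the $y$-axis.

On the segment from $(x-1,0)$ to $S=(x,0)$, this density is $\gamma_1e^{\gamma H}$ or $\gamma_2e^{\gamma H}$, according as $H$ is constant or decreases. Correspondingly, $a(S)$ is $\delta_1Z(S)$ or $\delta_2Z(S)$. So the density equals $a(S)(1+O(\sigma^2))$. The same holds on the $y$-axis.

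Let $Q=(x,y)\in[1,N]^2$, and let $Q'$ lie in the unit cell with top right corner $Q$. Compare $\mathcal R_0*a^c$ with (5) segment by segment, using (12) and (8). The last segment on each axis, possibly incomplete, contributes $O(\delta m(Q))$ by Lemma 5(a). Thus
$$\Phi(Q')=m(Q)(1+O(\sigma^2)).\tag{13}$$
For $Q'=(x',y')$ in the interior of the cell, the same comparison applies to
$$(\partial_x+\gamma_1)\Phi(Q')=\mathcal R_0(0,y')\,a^c(x',0)+\gamma_1(\mathcal R_{-1}*a^c)(Q'),$$
$$m_{10}-b_1m_{00}=R(0,y-1)\,a(x,0)+\delta_1\sum_SR_{-1}(Q-(1,1)-S)\,a(S).$$
These differ by $O(\sigma^2\delta\, m(Q))$. Their left sides are $\Phi\,(\gamma_1+\gamma\mathbf h_x)$ and $m_{00}(\delta_1-vd/b_2)$, where $(h,v)$ are the slopes of $m$ at $Q$. Since $|\gamma|\asymp\delta$, we get $v=-\mathbf h_x(Q'/L)+O(\sigma^2)$. Symmetrically, $h=\mathbf h_y(Q'/L)+O(\sigma^2)$.

Lemma 4(a), (12) and (13) now give
$$\mathcal D(m^2)(Q)=\gamma^2L^{-1}\Phi(Q')^2\,\Theta(Q'/L)+O(\sigma^2\delta^3m(Q)^2),$$
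$$g_i(Q)=\frac{\mathcal R_0(P_i-Q')}{\Phi(P_i)}+O\Big(\frac{\sigma^2w_i(Q)}{m(Q)}\Big).$$
Integrate over the cells and use (10). Since $\phi$ is the stochastic convolution of the Riemann function with $\Phi\sqrt\Theta\,\eta$, we obtain
$$\sum g_ig_j\mathcal D(m^2)=\gamma^2L\,\mathrm{Cov}(\psi(X_i),\psi(X_j))+O(\sigma^4).\tag{14}$$

### Step 3. Gaussian approximation

We use a standard form of Lindeberg's argument. Let $M_n=\sum_{j\le n}x_j$ be a martingale. Let $s_j$ be the conditional variance of $x_j$, and put $B_j=s_1+\dots+s_j$. For any constant $\Gamma\ge0$,
$$\big|\mathbb Ef(M_n)-\mathbb Ef(\mathcal N(0,\Gamma))\big|\le\tfrac12\mathbb E|B_n-\Gamma|+C\sum_j\mathbb E|x_j|^3.\tag{15}$$

To see this, let $f_\tau=\mathsf p_\tau*f$ and $\tau_j=(\Gamma-B_j)_+$, which is predictable. By Taylor's formula, the conditional mean of $f_{\tau_j}(M_j)$ is $f_{\tau_j+s_j}(M_{j-1})$, up to $C$ times the conditional mean of $|x_j|^3$. Moreover,
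$$\|f_\tau-f_{\tau'}\|_\infty\le\tfrac12|\tau-\tau'|,\qquad \tau_j+s_j-\tau_{j-1}=(B_j-\Gamma)_+-(B_{j-1}-\Gamma)_+\ge0 .$$
Telescoping, and finally replacing $f_{\tau_n}$ by $f$, gives (15).

Apply (15) to
$$M=(\gamma L^{1/2}T^{1/4})^{-1}\sum_Q\sum_i\theta_ig_i(Q)\xi(Q),\qquad \Gamma=T^{-1/2}\,\mathrm{Var}\sum_i\theta_i\psi(X_i).$$
Here $|\gamma|L^{1/2}T^{1/4}\asymp\sigma$. By (11) and (14), the first term in (15) is $O(\sigma)$. By (4), (10) and Proposition 6, the second is at most
$$C\sigma^{-3}\delta^4\sum_i\sum_Qw_i^3\le C\delta/\sigma\le C\sigma.$$
This proves the theorem for the second choice of $\psi_L$.

For the first choice, (13) and $\log q=\gamma+O(\delta^3)$ give
$$\gamma\big(H(P_i)-L\mathbf h(X_i)\big)=\log u(P_i)+O(\sigma^2).$$
By Proposition 6, $\mathbb P(u(P_i)<1/2)\le C\sigma^2$. On the complement, $|\log u-(u-1)|\le C(u-1)^2$, which has mean $O(\sigma^2)$. Since $f$ is bounded and Lipschitz, switching between the two choices costs $O(\sigma)$. ∎

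## 5. Proof of Theorem 2

Now $z$ and $\sigma$ are as in Theorem 2. Note that $z\in J$ and $T\to\infty$. Put $\ell=\delta/\sqrt T$. Under $\Pi$, a lattice cell has diameter $O(\ell)$ and area
$$\Omega=p_1p_2(2-p_1-p_2)T^{-3/2}\asymp\delta^2T^{-3/2}.$$
The image of the quadrant eventually contains every compact subset of $\mathbb H=(0,\infty)\times\mathbb R$.

Fix $t_0$. Points with $t\le t_0$ lie in $[0,N]^2$ with $N=CT/\delta$, and $\sigma_N\asymp\sigma$. With $\tilde m=m/(\mathfrak cE)$, Proposition 6 gives
$$\|\tilde Z\|_p+\|Y\|_p\le C\tilde m\qquad\text{on }\{t\le t_0\}.\tag{16}$$
Define $\mathsf k(A)=\sqrt T\,\mathbb P_z(W_A=0)$, $\mathsf k_P=\mathsf k(P-\cdot)$, and
$$M(g)=\frac1{\sigma\sqrt T}\sum_Q\frac{g(Q)\xi(Q)}{\mathfrak cE(Q)},\qquad \|g\|_*^2=\Omega\sum_Qg(Q)^2\tilde m(Q)^2 .$$
By (5), $Y(P)=M(\mathsf k_P)$. By (9) and (16),
$$\|M(g)\|_2\le C\|g\|_*,\qquad \|M(g)\|_p\le C\|g\|_*+C\sqrt{\ell/T}\,\Big(\delta\sum|g\tilde m|^p\Big)^{1/p}.\tag{17}$$

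### Step 1. The kernel and the mean

Under $\mathbb P_z$, the variable $W_A/\sqrt T$ has mean $r(A)$ and variance $t(A)$. We need three facts.

**(K1)** $\mathsf k(A)-\mathsf p_{t(A)}(r(A))\to0$, uniformly for $\Pi A$ in compact subsets of $\mathbb H$.

**(K2)** For each $j$, $\mathsf k(A)\le C_j\,t(A)^{-1/2}e^{-j|r(A)|}$ when $0<t(A)\le t_0$.

**(K3)** For $A,B\ge0$, $\ |\mathsf k(A+B)-\mathsf k(A)|\le C\big(|r(B)|\,t(A)^{-1}+t(B)\,t(A)^{-3/2}\big)$.

For (K1), use Fourier inversion. For bounded $\varphi$, the characteristic function of $W_A/\sqrt T$ is $\exp(i\varphi r-t\varphi^2/2+O(t|\varphi|^3/\sqrt T))$, and (6) provides domination.

For (K2), use (6) and
$$\mathbb P_z(W_A=0)=\mathbb E_z[e^{\varphi W_A}]\,\mathbb P_{ze^\varphi}(W_A=0),\qquad \varphi=-j\,\mathrm{sgn}(r(A))/\sqrt T.$$
The expectation is at most $e^{-j|r|+Cj^2t}$.

For (K3), use Fourier inversion, (6), and $|1-\mathbb E_ze^{i\varphi W_B/\sqrt T}|\le|\varphi\, r(B)|+\varphi^2t(B)$.

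By (5), $\tilde m(Q)=\sum_S\mathsf k(Q-S)\,\nu_n(\{r(S)\})$. So (K2) gives
$$\tilde m(Q)\le C\tau^{-1/2}e^{K|r(Q)|}\quad\text{if }Q=(x,y),\ \min(x,y)\ge\tau T/\delta,\ t(Q)\le t_0.\tag{18}$$
For $\Pi Q$ in a compact subset of $\mathbb H$, (K2) with $j=K+1$ makes the contribution of large $|r(S)|$ uniformly small. On the axes, $t(S)\le|r(S)|/\sqrt T$. Hence (K1) and $\nu_n\to\nu$ give $\tilde m\to\mathsf m$ locally uniformly on $\mathbb H$.

### Step 2. Tightness

Let $P\le P'$ have images in a fixed compact subset of $\mathbb H$, and put $\Delta=|\Pi(P'-P)|$. Take $\tau\le1$ with $\tau\ge\max(\Delta,c\delta/T)$, and let
$$\mathcal B_\tau=\{Q\le P:\ D_P(Q)\ge\tau T/\delta\}.$$
Since $|P'-P|\le C\Delta T/\delta$, the set $[0,P']\setminus\mathcal B_\tau$ is covered by $C\tau T/\delta$ lines. Also $\mathsf k_P\tilde m\le C\sqrt T\,w_P$, and likewise for $P'$. Lemma 5(c) gives
$$\|(\mathsf k_P+\mathsf k_{P'})1_{\mathcal B_\tau^c}\|_*^2\le C\sqrt\tau.\tag{19}$$
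On $\mathcal B_\tau$, (K2), (K3) and (18) give
$$\mathsf k_P\le C\tau^{-1/2},\qquad(\mathsf k_P+\mathsf k_{P'})\,\tilde m^2\le C\tau^{-3/2}e^{-|r|},\qquad|\mathsf k_P-\mathsf k_{P'}|\le C\Delta\tau^{-3/2}.\tag{20}$$
Therefore $\|\mathsf k_P-\mathsf k_{P'}\|_*^2\le C(\sqrt\tau+\Delta\tau^{-3})$.

For every vector $B$ we have $|\Pi B|\ge c(\delta/T)|B|\ge c\ell^2|B|$: use $t$ if the coordinates of $B$ have the same sign, and $r$ otherwise. So for $P\ne P'$ and $\Delta\le1$ we may take $\tau=\Delta^{1/4}$. For $p\ge4$ and $g=\mathsf k_P-\mathsf k_{P'}$, Lemma 5 bounds the last term of (17) by $C\ell^{1/2}\delta^{-1/p}\le C\ell^{1/4}\le C\Delta^{1/8}$. Thus
$$\|Y(P)-Y(P')\|_p\le C\Delta^{1/16}.$$
For incomparable $P,P'$, pass through $P\vee P'$, whose image is within $C\Delta$ of both images.

For the interpolated field, the bound holds with exponent $1/64$. If $\Delta\ge\ell^4$, compare with nearby lattice points. If $\Delta<\ell^4$, use the $L^p$-Lipschitz constant $C\ell^{-2}$ of the interpolation. As $p$ is arbitrary, Kolmogorov's criterion shows that $Y$ is tight. Hence so is $\tilde Z=\tilde m+\sigma Y$.

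### Step 3. The quadratic variation

Let $G\in C_c^\infty(\mathbb H)$, viewed on the lattice through $\Pi$. We claim that
$$\frac1{\sigma^2T}\sum_Q\frac{GV}{(\mathfrak cE)^2}-\Omega\sum_QG\tilde Z^2\to0\quad\text{in }L^1.\tag{21}$$
Substitute $V=\mathcal D(Z^2)-\zeta$. By (4) and (16), the $\zeta$ term has $L^2$ norm at most
$$\frac{C}{\sigma^2T}\Big(\frac{\epsilon^2\delta^3}{\Omega}\Big)^{1/2}\le\frac{C\delta^{3/2}}{\epsilon T^{3/4}}\to0 .$$

The function $E$ satisfies $\mathcal LE=0$. Its slopes are $v=\rho$ and $h=\rho\kappa/z$, and $1-h=(1-\rho)/z$. In particular $\lambda,\mu=1+O(\epsilon)$ and $p_i=\delta+O(\epsilon)$. By Lemma 4(a), for any $F$,
$$E_{00}^{-2}\,\mathcal D(E^2F)=\chi F_{00}+\alpha\lambda^2\mu^2\nabla_{xy}F+c_x\nabla_xF+c_y\nabla_yF,\tag{22}$$
where $\chi=\chi(h,\rho)$ and
$$c_x=\lambda^2\big(\delta_2^2+\alpha(\mu^2-1)\big),\qquad c_y=\mu^2\big(\delta_1^2+\alpha(\lambda^2-1)\big).$$
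Both $c_x$ and $c_y$ equal $\delta^2+O(\delta\epsilon)$.

Each of $\delta_1h(1-\rho)$ and $\delta_2\rho(1-h)$ is asymptotic to $p_2\rho(1-\rho)$. Also $\delta_1\delta_2(h-\rho)^2=O(\epsilon^2)=o(\delta)$ and $d^2/\bar b\sim b_1\epsilon^2$. Hence
$$\chi\sim2b_1\epsilon^2p_2\,\rho(1-\rho)\sim\sigma^2T\Omega .$$
So, with $F=\tilde Z^2$, the first term of (22) contributes $\Omega\sum G\tilde Z^2+o(1)$ in $L^1$.

In the other three terms, sum by parts. The first differences of $G$ are
$$p_1T^{-1/2}\partial_rG+O(\delta/T)\qquad\text{and}\qquad -p_2T^{-1/2}\partial_rG+O(\delta/T),$$
and its mixed difference is $O(\delta^2/T)$. Since $c_xp_1-c_yp_2=O(\delta^2\epsilon)$, the resulting coefficient of $\tilde Z^2$ is $O(\delta^2\epsilon T^{-1/2}+\delta^3T^{-1})$. Relative to $\chi\asymp\delta\epsilon^2$, this is
$$O\Big(\frac\delta{\epsilon\sqrt T}+\frac{\delta^2}{\epsilon^2T}\Big)\to0 .$$
Together with (16), this proves (21).

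### Step 4. Identification of the limit

Order the vertices by $t(Q)$. For $g\in C_c^\infty(\mathbb H)$ and $s\in\ell\,\mathbb Z_{\ge0}$, put $M_s(g)=M(g1_{t\le s})$. This is a martingale in $s$; interpolate it linearly. By (17), for $p\ge4$ and $s,s'$ on the grid,
$$\|M_s(g)-M_{s'}(g)\|_p\le C(|s-s'|^{1/2}+\ell^{1/4}).$$
So the interpolation is $\frac14$-Hölder in every $L^p$, and is tight.

Statement (21) remains true for $G=g^2\,1_{t\le s}$. Indeed, each summand has mean $O(\Omega)$, so the cutoff can be smoothed at arbitrarily small cost.

For each rational $(t,r)\in\mathbb H$, choose cutoffs $\iota_j\in C_c^\infty((0,t)\times\mathbb R)$ with $0\le\iota_j\uparrow1$. Put $g_j(s,r')=\iota_j(s,r')\,\mathsf p_{t-s}(r-r')$. Take a countable dense $\mathbb Q$-vector space of test functions containing all these $g_j$. Along a subsequence, $Y$ and all the corresponding $M_\cdot(g)$ converge jointly in law, to $\mathcal Y$ and $\mathcal M_\cdot(g)$.

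Put $\mathcal Z=\mathsf m+\sigma_*\mathcal Y$. By (16), $\|\mathcal Y\|_2\le C\mathsf m$ for $t\le t_0$. The interpolated fields up to time $s$ depend only on vertices with $t(Q)\le s+o(1)$. So the moment bounds and (21) show that, in the joint filtration, $\mathcal M_s(g)$ is a continuous martingale with bracket $\int_0^s\int g^2\mathcal Z^2$.

By linearity and the $L^2$ isometry, $\mathcal M$ extends to an orthogonal martingale measure [W]. Let $\mathcal W'$ be an independent white noise, and put
$$\mathcal W=\mathcal Z^{-1}1_{\mathcal Z\ne0}\,\mathcal M+1_{\mathcal Z=0}\,\mathcal W'.$$
By Lévy's theorem $\mathcal W$ is a white noise, and $\mathcal M=\mathcal Z\mathcal W$.

Let $\Pi P\to(t,r)$, a rational point. By (K1), $\|\iota_j\mathsf k_P-g_j\|_*\to0$. By (19) and (20) with $P'=P$,
$$\limsup_n\|(1-\iota_j)\mathsf k_P\|_*^2\le C\sqrt\tau+C\tau^{-2}\int_0^t\!\!\int(1-\iota_j)e^{-|r'|}\,dr'\,ds .$$
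Let $j\to\infty$ and then $\tau\to0$. By (17) and Fatou's lemma, $\mathcal M_t(g_j)\to\mathcal Y(t,r)$ in $L^2$.

The Brownian bridge density is at most $\sqrt{t/(2\pi s(t-s))}$. Together with the semigroup property, this gives
$$\int\mathsf p_{t-s}(r-r')^2\,\mathsf m(s,r')^2\,dr'\le\sqrt{\frac t{2\pi s(t-s)}}\;\mathsf m(t,r)^2.\tag{23}$$
So the stochastic integral in (2) exists and is the $L^2$ limit of $\mathcal M_t(g_j)$. This proves (2) at rational points. Both sides are continuous in $L^2$, so it holds everywhere.

Finally, the operator
$$\varphi\mapsto\int_0^t\sqrt{\frac{t}{s(t-s)}}\,\varphi(s)\,ds$$
maps $t^{j/2}$ to $\mathrm B(\frac{j+1}2,\frac12)\,t^{(j+1)/2}$, and these Beta factors tend to $0$. By (23), Picard iteration for (2) therefore converges in the norm $\sup_{t\le t_0,\,r}\|\mathcal Y\|_2/\mathsf m$, and any two solutions of finite norm coincide. Thus $\mathcal Y$ is a fixed functional of $\mathcal W$, and all subsequential limits have the same law. ∎

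## 6. Proof of Corollary 3

Here $a(0,0)=1$, $a(x,0)=\delta_1$ and $a(0,y)=\delta_1q^y$. Since $\kappa>1$, both $\lambda-1=\delta_1(z-1)$ and $\mu/q-1=\delta_1(\kappa/z-1)$ are positive and of order $\epsilon$. Summing geometric series,
$$\sum_S\frac{a(S)}{E(S)}=1+\frac1{z-1}+\frac z{\kappa-z}=\frac z{\rho(1-\rho)(\kappa-1)}.$$
So $\nu_n$ is a probability measure, and $\int|r|\,d\nu_n\le C\delta/(\epsilon\sqrt T)\to0$. Theorem 2 applies with $\mathsf m=\mathsf p$.

If $\sigma_*=0$, then $\sigma^{-1}\log u(P_n)$ converges in law to $\mathcal Y(t,r)/\mathsf p_t(r)$. This is a centred Gaussian with variance
$$\int_0^t\sqrt{\frac{t}{4\pi s(t-s)}}\,ds=\frac{\sqrt{\pi t}}2 .$$

If $\sigma_*>0$, then almost surely $\mathcal Z>0$ on $\mathbb H$ [M, MF], so we may take logarithms in Theorem 2. For fixed $t>0$, $\log\mathbb E\mathcal Z(t,0)^k$ is of order $k^3$ as $k\to\infty$ [CG, Section 4]. If $\log\mathcal Z(t,0)$ were Gaussian, this quantity would be $O(k^2)$. ∎
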